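\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Converse to the Ishii--Pastur--Simon Theorem]{Inserting Point Masses and a Converse to the Ishii--Pastur--Simon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a probability measure whose support is the unit circle. We prove that if $\nu$ is carried by a set of zero logarithmic capacity, then \emph{every} sequence in the unit disk is, up to an error that tends to zero in the Ces\`aro sense, the sequence of Verblunsky coefficients of a measure equivalent to $\nu$. No other $\nu$ has this property.

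We then determine all the spectral types of full support that are compatible with the statistics of an ergodic family with positive Lyapunov exponent. Simon showed that positivity of the exponent forces capacity zero. We show that the statistics force nothing more. The same results hold for Jacobi matrices, and in particular for the statistics of the Anderson model.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a finite positive measure with infinite support on the unit circle $\T$, and let $\|\cdot\|=\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Among the monic polynomials of degree $n$, the one of least norm is the orthogonal polynomial $\Phi_n$. Put $\vp_n=\Phi_n/\|\Phi_n\|$ and $\Phi_n^*(z)=z^n\ol{\Phi_n(1/\bar z)}$. The Verblunsky coefficients $\alpha_n=\alpha_n(\mu)=-\ol{\Phi_{n+1}(0)}$ lie in the open unit disk $\D$, and
\begin{equation}\label{rec}
\Phi_{n+1}=z\Phi_n-\ol{\alpha_n}\Phi_n^*,\qquad \Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n .
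\end{equation}
They do not change when $\mu$ is multiplied by a constant. With $\Lambda(\alpha)=-\log(1-|\alpha|^2)$ and $\Lambda_n=\Lambda(\alpha_n)$, we have
\begin{equation}\label{norm}
\|\Phi_{n+1}\|^2=e^{-\Lambda_n}\|\Phi_n\|^2 .
\end{equation}
When several measures are present, $\|\Phi_n(\mu)\|$ always means the norm in $L^2(\mu)$.

We shall need three more standard facts. Let $m$ be normalized Lebesgue measure on $\T$. Then
\begin{gather}
K_n(z):=\sum_{k=0}^n|\vp_k(z)|^2=\max_{\deg Q\le n}\frac{|Q(z)|^2}{\|Q\|^2},\label{chris}\\
\int\log|\Phi_n|\,dm=0,\label{jensen}\\
\int|\vp_k/\vp_n|^2\,dm=1\qquad(k\le n).\label{bs}
\end{gather}
The second holds because the zeros of $\Phi_n$ lie in $\D$, and the third is the Bernstein--Szeg\H o approximation. All of this can be found in \cite{simon1}.

Two measures are \emph{equivalent} if they have the same null sets, that is, if their CMV matrices are unitarily equivalent. Two pure point measures are equivalent when they have the same mass points. Our question is what the asymptotic behavior of $\alpha_n(\mu)$ says about the equivalence class of $\mu$.

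\section{Results}

\textbf{Definition.} A measure is \emph{polar} if it is carried by a Borel set of zero logarithmic capacity. By inner regularity, this means that it is carried by a countable union of compact sets of capacity zero.\smallskip

Every pure point measure is polar, and so are many singular continuous measures. Our main result is the following.

\begin{theorem}\label{main}
Let $\nu$ be a polar probability measure with support $\T$, and let $(\beta_n)_{n\ge0}$ be any sequence in $\D$. There is a probability measure $\mu$ equivalent to $\nu$ such that
\begin{equation}\label{ces}
\lim_{N\to\infty}\frac1N\sum_{n<N}|\alpha_n(\mu)-\beta_n|=0 .
\end{equation}
It can be taken arbitrarily close to $\nu$ in total variation. If $\sup_n|\beta_n|<1$, the same measure satisfies
\begin{equation}\label{logces}
\lim_{N\to\infty}\frac1N\sum_{n<N}|\Lambda(\alpha_n(\mu))-\Lambda(\beta_n)|=0 .
\end{equation}
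\end{theorem}

For example, positive weights on the roots of unity, or on any other countable dense set, can reproduce any periodic, quasi-periodic or random sequence in the sense of (\ref{ces}). By (\ref{logces}), the $n$-th root behavior of $\|\Phi_n\|$ is reproduced too. One cannot replace (\ref{ces}) by $\alpha_n(\mu)-\beta_n\to0$: by Weyl's theorem, that already fails for a nonzero constant sequence $\beta$.

The second result concerns ergodic families.\smallskip

\textbf{Definition.} Let $\PP$ be the law of a stationary ergodic sequence $(\beta_n)$ with $|\beta_n|\le a<1$. Its \emph{Lyapunov exponent} at $z\in\T$ is $\gamma(z)=\lim n^{-1}\EE\log\|T_n(z)\|$, where
\[
T_{n+1}(z)=\frac1{\sqrt{1-|\beta_n|^2}}\begin{pmatrix}z&-\ol{\beta_n}\\-\beta_nz&1\end{pmatrix}T_n(z),\qquad T_0=\mathbf 1 .
\]
A sequence $(\alpha_n)$ in $\D$ is \emph{generic} for $\PP$ if, for every $j$ and every continuous $f$ on $\ol{\D}^{\,j+1}$,
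\[
\frac1N\sum_{n<N}f(\alpha_n,\dots,\alpha_{n+j})\to\EE f(\beta_0,\dots,\beta_j).
\]

Almost every sample is generic, and (\ref{ces}) preserves genericity.

\begin{theorem}\label{class}
Suppose that $\gamma>0$ on $\T$ outside a set of capacity zero. For a probability measure $\nu$ with support $\T$, the following are equivalent:
\begin{enumerate}
\item $\nu$ is polar;
\item for every sequence $\beta$ in $\D$, some $\mu$ equivalent to $\nu$ satisfies (\ref{ces});
\item some $\mu$ equivalent to $\nu$ has Verblunsky coefficients that are generic for $\PP$.
\end{enumerate}
Suppose that under $\PP$ the $\beta_n$ are independent, with a rotation invariant law other than $\delta_0$. Then $\gamma>0$ on $\T$, and an arbitrary probability measure $\nu$ satisfies {\rm(3)} if and only if it is polar and has support $\T$.
\end{theorem}

The third result is the counterpart on the real line. We index the Jacobi parameters of $\mu$ so that its orthonormal polynomials satisfy $xp_n=a_np_{n+1}+b_np_n+a_{n-1}p_{n-1}$. Genericity is defined as above, for the sequence of pairs $(a_n,b_n)$.

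\begin{theorem}\label{line}
Let $I$ be a compact interval.

{\rm(1)} Let $J$ be a Jacobi matrix with parameters $A_n>0$, $B_n$ and spectrum in $I$. For every polar probability measure $\nu$ with support $I$, there is an equivalent probability measure $\mu$ with
\begin{equation}\label{cesline}
\frac1N\sum_{n<N}\bigl(|a_n(\mu)-A_n|+|b_n(\mu)-B_n|\bigr)\to0 .
\end{equation}
If $\inf A_n>0$, then also $N^{-1}\sum_{n<N}|\log(a_n(\mu)/A_n)|\to0$.

{\rm(2)} Consider an ergodic family of Jacobi matrices with spectra in $I$ and with $A_n$ bounded away from zero. Suppose its Lyapunov exponent is positive outside a set of capacity zero. If a measure $\mu$ on $I$ has generic Jacobi parameters, then $\mu$ is polar, and its support contains that of the density of states.
\end{theorem}

\textbf{Remark.} Take the Anderson model, with $A_n=1$ and $B_n$ independent and uniform on $[-w,w]$. Its Lyapunov exponent is positive, and its density of states has support $I=[-2-w,2+w]$; see \cite{cl}. So for almost every sample, a measure on $I$ is equivalent to one satisfying (\ref{cesline}) \emph{if and only if} it is polar and has support $I$.\medskip

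These results join two lines of earlier work. The first is the insertion of point masses. Wong \cite{wong}, following Geronimus and Simon, gave an exact formula for the effect of one point mass on the $\alpha_n$. She used it to find the asymptotic effect of finitely many masses on an $\ell^2$ background of bounded variation. Van Assche--Magnus \cite{vam} and Lubinsky \cite{lub} constructed singular measures in the Nevai class. Totik \cite{totik} then proved that every measure of full support is equivalent to one in the Nevai class; see also \cite[Section 2.10]{simon1}.

Totik's theorem is the closest predecessor of Theorem \ref{main}. It treats the single background $\beta=0$, for which it needs no capacity hypothesis and gives true convergence. We take from it the idea of building $\mu$ out of successive pieces of $\nu$. Its proof rests on Szeg\H o's theorem, which is not available for a general background. In another direction, the Ullman--Stahl--Totik theory of carriers \cite[Chapters 1 and 2]{st} studies the $n$-th root behavior and zero distributions possible within an equivalence class, but not the coefficients themselves. Ces\`aro conditions on $\alpha_n$ were introduced by Golinskii--Khrushchev \cite{gk}.

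The second line begins with Ishii \cite{ishii} and Pastur \cite{pastur}, who showed that a positive Lyapunov exponent excludes absolutely continuous spectrum. Simon \cite{simoncap} strengthened this: the part of the spectral measure on $\{\gamma>0\}$ is polar. His theorem has been extended to nonergodic, block and whole-line operators \cite{pr,gs,wzz}. It is also known that rank one perturbations of localized operators can have singular continuous spectrum of dimension zero \cite{djls}. We know of no earlier result that realizes a prescribed polar class over a background with positive exponent. The necessity statements in Theorems \ref{class} and \ref{line} are an adaptation of Simon's argument; the sufficiency statements are new. We do not classify the measures that can occur on $\{\gamma=0\}$ when that set has positive capacity, and our sufficiency results require full support.\smallskip

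The idea behind Theorem \ref{main} is as follows. When $|\alpha_n|$ is extremely close to $1$, the polynomial $\Phi_{n+1}$ almost annihilates the measure. If we then insert $\ell$ suitably weighted point masses, the next $\ell-1$ coefficients take any values we like, and the earlier ones hardly move. When $|\alpha_n|$ is not close enough to $1$, we wait one step. For a polar measure, waiting a positive fraction of the time would make $\|\Phi_n\|$ decay faster than any exponential. On the other hand, a waiting step lowers the norm by a limited amount on average, so waiting is rare.

The main difficulty is that the new masses must avoid a set where they would resonate with the first $n$ coefficients. We control this set, uniformly in $n$, by a logarithmic integral $\Psi$ that decreases whenever the set causes a loss.

\section{Proof of Theorem \ref{main}}\label{secmain}

Throughout, $C$ denotes absolute constants.

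\subsection{Two Lemmas}

\begin{lemma}\label{compare}
{\rm(a)} If $R$ is monic of degree $k$, then
\[
|R(0)-\Phi_k(0)|^2\le\|R\|^2/\|\Phi_k\|^2-1 .
\]
{\rm(b)} If $\sigma$ is a finite positive measure, then
\[
0\le\log\frac{\|\Phi_k(\mu+\sigma)\|^2}{\|\Phi_k(\mu)\|^2}\le\int|\vp_k(\mu)|^2\,d\sigma .
\]
\end{lemma}

\begin{proof}
(a) The polynomial $Q=R-\Phi_k$ has $\|Q\|^2=\|R\|^2-\|\Phi_k\|^2$. The polynomial $z^k\ol{Q(1/\bar z)}$ has the same norm, and its coefficient of $z^k$ is $\ol{Q(0)}$. Hence $|Q(0)|\,\|\Phi_k\|\le\|Q\|$.

(b) The minimal norm increases with the measure. For the upper bound, use $\Phi_k(\mu)$ as a trial polynomial for $\mu+\sigma$.
\end{proof}

Define the following functions on $\T$:
\begin{gather*}
M_n=\sum_{k=0}^n\frac{|\vp_k|^2}{(k+1)^2},\\
W_n=\frac{(n+1)^2M_n}{|\vp_n|^2},\qquad u_n=\frac{(n+2)^2M_n\|\Phi_n\|^2}{|\Phi_{n+1}|^2}.
\end{gather*}
The resonant set mentioned above is the set where $u_n$ is large. We have $W_n\ge1$, $W_0=1$ and, by (\ref{norm}),
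\begin{equation}\label{Wrec}
W_{n+1}=1+e^{-\Lambda_n}u_n .
\end{equation}

\begin{lemma}\label{prop}
Let $0\le k\le n$, $j=n-k+1$ and $h\ge0$. Then
\[
\int(\log u_n-h)^+dm\le\int\log W_k\,dm+Cj^2e^{-h/8}.
\]
\end{lemma}

\begin{proof}
We have $M_n\le(k+1)^{-2}W_k\sum_{p=k}^n|\vp_p|^2$ and $(n+2)/(k+1)\le j+1$. Therefore $u_n\le W_kY$, where
\begin{equation}\label{Y}
Y=(j+1)^2\sum_{p=k}^n\frac{|\vp_p|^2\|\Phi_n\|^2}{|\Phi_{n+1}|^2}.
\end{equation}
Since $(\log Y-h)^+\le8(Ye^{-h})^{1/8}$, it is enough to show that
\begin{equation}\label{Ymom}
\int Y^{1/8}dm\le Cj^2 .
\end{equation}
By (\ref{rec}), $f=\Phi_n^*/\Phi_{n+1}^*$ is analytic with positive real part on $\ol\D$, and $f(0)=1$. Thus $|f|^{2/3}\le2\operatorname{Re}f^{2/3}$ and $\int|f|^{2/3}dm\le2$. On $\T$ we have $Y=(j+1)^2|f|^2\sum_p|\vp_p/\vp_n|^2$. H\"older's inequality and (\ref{bs}) give $\int Y^{1/4}dm\le(j+1)^{1/2}2^{3/4}j^{1/4}$, which implies (\ref{Ymom}).
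\end{proof}

We shall construct measures $\mu_0\le\mu_1\le\cdots$ and integers $0=n_0<n_1<\cdots$. Step $i$ leads from $(\mu_i,n_i)$ to $(\mu_{i+1},n_{i+1})$. It uses an integer $\ell_i$, its \emph{level}. The levels are nondecreasing and will be chosen in Section \ref{levels}. The first level $\ell_0$ exceeds a large absolute constant, which we use without comment in elementary inequalities. Set
\begin{gather*}
h_i=100\log\ell_i,\qquad\ve_i=e^{-h_i/2}=\ell_i^{-50},\\
\Psi_i=\int\bigl(\log u_{n_i}(\mu_i)-h_i\bigr)^+dm,\qquad x_i=-\log\|\Phi_{n_i}(\mu_i)\|^2 .
\end{gather*}

\subsection{Base Case}\label{base}

We choose a probability measure $\mu_0$, equivalent to $\nu$, with
\begin{equation}\label{thin}
\|\Phi_r(\mu_0)\|^{1/r}\to0 .
\end{equation}
This is the only place where polarity is used. The argument is of a kind familiar from \cite{st}.

Let $F_1\subset F_2\subset\cdots$ be compact sets of capacity zero whose union carries $\nu$. Capacity equals the Chebyshev constant \cite{saff}. So there are monic polynomials $V_j$ of degree $d_j\ge1$, with zeros in $\ol\D$, such that $|V_j|\le e^{-jd_j}$ on $F_j$. By taking powers we may assume $d_1<d_2<\cdots$. Let $g=1$ on $F_1$, and $g=e^{-jd_{j+1}}$ on $F_{j+1}\setminus F_j$.

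If $d_j\le r<d_{j+1}$, write $r=pd_j+p'$ with $0\le p'<d_j$. The monic polynomial $z^{p'}V_j^p$ is bounded by $e^{-jr/2}$ on $F_j$ and by $2^r$ on $\T$, and $g\le e^{-jr}$ off $F_j$. Hence $\|\Phi_r(g\nu)\|^2\le2\cdot4^re^{-jr}$. The normalization $\mu_0$ of $g\nu$ therefore satisfies (\ref{thin}). It is as close to $\nu$ as we wish if $\nu(F_1)$ is close to $1$.

We have $x_0=0$, and $\Psi_0\le1$ by Lemma \ref{prop}.

\subsection{Induction Step}\label{step}

Write $\mu,n,\ell,h,\ve$ for $\mu_i,n_i,\ell_i,h_i,\ve_i$. Unlabelled objects belong to $\mu$. Let $q$ be the least number $\ge h$ such that
\[
m\{\log u_n>q\}\le\ell^{-4}.
\]
For $h\le y<q$, the set $\{\log u_n>y\}$ has measure greater than $\ell^{-4}$. Integrating the distribution function, we get
\begin{equation}\label{drain}
\int(\log u_n-y)^+dm\le\Psi_i-\ell^{-4}\bigl(\min\{y,q\}-h\bigr)\qquad(y\ge h).
\end{equation}
Since $h_{i+1}\ge h$, we may use $h$ in place of $h_{i+1}$ when we bound $\Psi_{i+1}$ from above.\medskip

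\textbf{Waiting step: $\Lambda_n<q+\ell^2$.} Put $\sigma_i=0$, $\mu_{i+1}=\mu$, $n_{i+1}=n+1$ and $c_i=\Lambda_n$. We have
\[
\int(\log u_n-\Lambda_n)^+dm\le\Psi_i+h-\ell^{-4}\min\{\Lambda_n,q\}.
\]
For $\Lambda_n\ge h$ this follows from (\ref{drain}). For $\Lambda_n<h$ the left side is at most $\Psi_i+h-\Lambda_n$.

Now apply Lemma \ref{prop} at the index $n+1$ with $j=1$. Use (\ref{Wrec}), the bound $\log(1+v)\le\log2+\log^+v$, and $\min\{\Lambda_n,q\}\ge\Lambda_n-\ell^2$. Together with (\ref{norm}), this gives
\begin{equation}\label{wait}
\Psi_{i+1}\le\Psi_i-\ell^{-4}c_i+\ell^2,\qquad x_{i+1}\le x_i+c_i .
\end{equation}

\textbf{Insertion step: $\Lambda_n\ge q+\ell^2$.} Put $n_{i+1}=n+\ell$ and $c_i=q-h\ge0$.\smallskip

\emph{The inserted measure.} The set $G=\{\log u_n<q+1\}$ is open, and $m(\T\setminus G)\le\ell^{-4}$. Let $\omega=\alpha_n/|\alpha_n|$, and let $\tilde\beta_k$ be the point of $\{|z|\le1-1/\ell\}$ nearest to $\beta_k$. There is a probability measure with exactly $\ell$ atoms whose Verblunsky coefficients are
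\[
-\bar\omega\tilde\beta_{n+1},\ \dots,\ -\bar\omega\tilde\beta_{n+\ell-1},\ 1 .
\]
Rotate it by an angle $\theta$. The angles for which some atom misses $G$ form a set of length at most $2\pi\ell^{-3}$. So for some $\theta\in[0,\ell^{-2}]$ all the atoms lie in $G$. This rotation preserves the moduli of the coefficients and moves each coefficient by at most $1/\ell$.

Call the rotated atoms the \emph{centers} of step $i$. Replace each of them by the restriction of $\mu_0$ to a small closed arc of $G$ around it, scaled to have the same mass. This is possible because $\mu_0$ has support $\T$. We take every arc within distance $\exp(-2^i\ell_i)$ of its center. Call the resulting probability measure $\lambda$. The first $\ell-1$ coefficients depend continuously on the moments, so for small enough arcs we have, for $0\le k\le\ell-2$,
\begin{equation}\label{lam}
|\alpha_k(\lambda)|\le1-\frac1{2\ell},\qquad|\alpha_k(\lambda)+\bar\omega\beta_{n+1+k}|\le\frac3\ell,
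\end{equation}
and also
\begin{equation}\label{lamnorm}
-\log\|\Phi_{\ell-1}(\lambda)\|^2\le1+\sum_{n<k<n+\ell}\min\{\Lambda(\beta_k),\log\ell\}.
\end{equation}

Put $P=\Phi_{n+1}$, $t=q+h+1$ and $s=e^{-t}\|\Phi_n\|^2$, and define
\[
d\sigma_i=d\sigma=s|P|^{-2}d\lambda,\qquad\mu_{i+1}=\mu'=\mu+\sigma .
\]
Primed objects belong to $\mu'$. Note that $\sigma$ has a bounded density with respect to $\mu_0$.\smallskip

\emph{Decoupling.} We have $(n+2)^2\int M_n\,d\sigma=e^{-t}\int u_n\,d\lambda\le\ve^2$. Since $K_k\le(k+1)^2M_n$ for $k\le n$,
\begin{equation}\label{past}
\int K_k\,d\sigma\le\ve^2\,\frac{(k+1)^2}{(n+2)^2}\qquad(0\le k\le n).
\end{equation}
By (\ref{chris}), it follows that $\|Q\|_\sigma\le\ve\|Q\|_\mu$ whenever $\deg Q\le n$.

On $\T$, (\ref{rec}) gives $|\vp_{k+1}/\vp_k|^2\le(1+|\alpha_k|)/(1-|\alpha_k|)$ for any measure. So the kernel $K_{\ell-1}$ of $\lambda$ is at most $(4\ell)^\ell$ on $\T$, by (\ref{lam}). For $\deg S\le\ell-1$ we have $\|PS\|_\sigma^2=s\|S\|_\lambda^2$, and hence
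\[
\|PS\|_\mu^2\le(4\ell)^\ell\|S\|_\lambda^2\|P\|_\mu^2=(4\ell)^\ell e^{t-\Lambda_n}\|PS\|_\sigma^2\le\ve^2\|PS\|_\sigma^2 .
\]
The last inequality uses $\Lambda_n-t\ge\ell^2-h-1$.

Every polynomial $R$ of degree at most $n+\ell$ can be written uniquely as $Q+PS$ with $Q$ and $S$ as above. Set $[R]^2=\|Q\|_\mu^2+\|PS\|_\sigma^2$. The last two estimates show that the vectors $(\|R\|_\mu,\|R\|_\sigma)$ and $(\|Q\|_\mu,\|PS\|_\sigma)$ are at distance at most $\ve[R]$. Therefore
\begin{equation}\label{dec}
(1-\ve)[R]\le\|R\|_{\mu'}\le(1+\ve)[R].
\end{equation}

\emph{The new coefficients.} Let $0\le k\le\ell-1$. Among monic polynomials of degree $n+1+k$, the norm $[\,\cdot\,]$ is minimized by $R_k=P\Phi_k(\lambda)$, and $[R_k]^2=s\|\Phi_k(\lambda)\|^2$. By (\ref{dec}),
\begin{equation}\label{newnorm}
(1-\ve)[R_k]\le\|\Phi'_{n+1+k}\|\le\|R_k\|_{\mu'}\le(1+\ve)[R_k].
\end{equation}
Lemma \ref{compare}(a) now gives $|\Phi'_{n+1+k}(0)-R_k(0)|\le3\sqrt\ve$. For $k\ge1$ this reads $|\alpha'_{n+k}+\alpha_n\alpha_{k-1}(\lambda)|\le3\sqrt\ve$. Since $1-|\alpha_n|\le e^{-\ell^2}$, (\ref{lam}) yields
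\begin{equation}\label{block}
|\alpha_k(\mu_{i+1})-\beta_k|\le4/\ell_i\qquad(n_i<k<n_{i+1}).
\end{equation}
Taking $k=\ell-1$ in (\ref{newnorm}), and using (\ref{lamnorm}) and $t=c_i+2h+1$, we get
\begin{equation}\label{insx}
x_{i+1}\le x_i+c_i+3h_i+\sum_{n_i<k<n_{i+1}}\min\{\Lambda(\beta_k),\log\ell_i\}.
\end{equation}

\emph{The new value of $\Psi$.} By (\ref{chris}), $K'_k\le K_k$ for all $k$. By (\ref{chris}), (\ref{dec}) and the Cauchy--Schwarz inequality,
\[
K'_{n+1}\le(1-\ve)^{-2}\bigl(K_n+|P|^2/s\bigr).
\]
Summation by parts gives, for any measure,
\[
M_{n+1}=\sum_{k=0}^n\Bigl(\frac1{(k+1)^2}-\frac1{(k+2)^2}\Bigr)K_k+\frac{K_{n+1}}{(n+2)^2}.
\]
The same expression with $K_n$ in place of $K_{n+1}$ equals $M_n$. Consequently
\[
(n+2)^2M'_{n+1}\le\frac{(n+2)^2M_n+|P|^2/s}{(1-\ve)^2}=\frac{|P|^2\,(1+e^{-t}u_n)}{s(1-\ve)^2}.
\]
Also $\|\Phi'_{n+1}\|^2\le(1+\ve)^2s$ by (\ref{newnorm}). Applying (\ref{jensen}) to both $P$ and $\Phi'_{n+1}$, we find
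\[
\int\log W'_{n+1}\,dm\le\int\log(1+e^{-t}u_n)\,dm+5\ve\le\int(\log u_n-q)^+dm+6\ve .
\]
Now use (\ref{drain}) with $y=q$, and apply Lemma \ref{prop} to $\mu'$ between the indices $n+1$ and $n+\ell$. Since $6\ve+C\ell^2e^{-h/8}\le\ell^{-8}$,
\begin{equation}\label{inspsi}
\Psi_{i+1}\le\Psi_i-\ell^{-4}c_i+\ell^{-8}.
\end{equation}
This completes the induction step.\smallskip

The case $k=0$ of (\ref{past}) says that $\sigma_i(\T)\le\ve_i^2(n_i+2)^{-2}\mu_i(\T)$. Since $n_i\ge i$, we have for all $i$
\begin{equation}\label{mass}
\mu_i(\T)\le\exp(\ve_0^2)\le2 .
\end{equation}

\subsection{Choice of the Levels}\label{levels}

Let $r_i$ be the number of waiting steps among the steps $j<i$. Then $n_i-r_i$ is the total number of centers of these steps.

\begin{lemma}\label{count}
For each integer $\ell\ge\ell_0$ there is a number $N^*(\ell)$, depending only on $\ell$, $\mu_0$ and $\mu_\ell$, with the following property. If $i\ge\ell$, $n_i\ge N^*(\ell)$ and $r_i\ge\ell^{-8}n_i$, then $x_i\ge\ell^8n_i$.
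\end{lemma}

\begin{proof}
Write $n=n_i$ and $B=\ell^8$. Form the monic polynomial $V$ which, for every insertion step $j$ with $\ell\le j<i$, contains each center of that step as a zero of multiplicity $1+\lfloor Bn/(2^j\ell_j)\rfloor$. Then
\[
\deg V\le n-r_i+2^{1-\ell}Bn\le n-\tfrac12\ell^{-8}n .
\]
Let $r=n-\deg V$, and use $R=V\Phi_r(\mu_0)$ as a trial polynomial for $\mu_i$.

On an arc of a step $j$ with $\ell\le j<i$, the factor belonging to its center is at most $e^{-Bn}$. The other factors together are at most $2^n$. Moreover, $\mu_\ell\le E\mu_0$ for some constant $E$. By (\ref{mass}),
\[
e^{-x_i}\le\|R\|_{\mu_i}^2\le4^n\bigl(E\|\Phi_r(\mu_0)\|^2+2e^{-2Bn}\bigr).
\]
Since $r\ge\frac12\ell^{-8}n$, (\ref{thin}) shows that the right side is at most $e^{-Bn}$ once $n$ exceeds a number depending only on $\ell$, $\mu_0$ and $E$.
\end{proof}

Put $N_{\ell_0}=0$. Before step $i\ge1$, let $\ell=\ell_{i-1}+1$. If
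\begin{equation}\label{switch}
i\ge\ell\qquad\text{and}\qquad n_i\ge\max\{N^*(\ell),\ \ell^8(N_{\ell-1}+1)\},
\end{equation}
set $\ell_i=\ell$ and $N_\ell=n_i$. Otherwise set $\ell_i=\ell_{i-1}$. The rule is not circular, because $\mu_\ell$ is already known when $i\ge\ell$. Clearly $\ell_i\to\infty$. Also $\ell_i^8\le n_i$ for large $i$, so $n_{i+1}/n_i\to1$.

Fix $i$ with $\ell=\ell_i>\ell_0$. Sum the inequalities for $\Psi$ in (\ref{wait}) and (\ref{inspsi}). Since $\Psi_i\ge0$, $\Psi_0\le1$ and $c_j\ge0$,
\begin{equation}\label{sumc}
\sum_{j<i}c_j\le\ell^4\Bigl(1+\ell^2r_i+\sum_{j<i}\ell_j^{-8}\Bigr).
\end{equation}
We use this twice. First, $r_i\le i\le n_i$, so (\ref{wait}), (\ref{insx}) and (\ref{sumc}) give $x_i\le C\ell^6n_i<\ell^8n_i$. By Lemma \ref{count} and (\ref{switch}), this forces
\begin{equation}\label{rare}
r_i<\ell^{-8}n_i .
\end{equation}
Second, by (\ref{switch}),
\[
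1+\sum_{j<i}\ell_j^{-8}\le1+N_{\ell-1}+(\ell-1)^{-8}n_i\le3\ell^{-8}n_i .
\]
Putting this and (\ref{rare}) back into (\ref{sumc}), we obtain $\sum_{j<i}c_j\le C\ell^{-2}n_i=o(n_i)$.

An insertion step advances the index by $\ell_j$, and $h_j/\ell_j\to0$. So the number of insertion steps $j<i$ is $o(n_i)$, and so is the sum of their $h_j$. We conclude that
\begin{equation}\label{concl}
i=o(n_i),\qquad x_i\le\sum_{k<n_i}\Lambda(\beta_k)+o(n_i).
\end{equation}

\subsection{Passage to the Limit}\label{limit}

Now let $\mu=\mu_0+\sum_i\sigma_i$. By (\ref{mass}) this measure is finite, and it is as close to $\mu_0$ as we wish if $\ell_0$ is large. It dominates $\mu_0$ and is absolutely continuous with respect to $\mu_0$, so it is equivalent to $\nu$.

We must check that the later insertions do not spoil (\ref{block}). For $k\ge1$, choose $i$ with $n_i<k\le n_{i+1}$ and put
\[
S_k=\log\frac{\|\Phi_k(\mu)\|^2}{\|\Phi_k(\mu_{i+1})\|^2}\ge0 .
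\]
We have $\|\Phi_k(\mu_j)\|\to\|\Phi_k(\mu)\|$, since the moments converge. So Lemma \ref{compare}(b) gives
\[
S_k\le\sum_{j:\,n_j\ge k}\int|\vp_k(\mu_j)|^2d\sigma_j .
\]
Sum over $k\le N$ and apply (\ref{past}). As $n_j\ge j$ and $\ve_j\to0$,
\begin{equation}\label{sumS}
\sum_{k=1}^NS_k\le\sum_{j\ge0}\ve_j^2\min\Bigl\{1,\frac{(N+1)^2}{(j+2)^2}\Bigr\}=o(N).
\end{equation}

Let $n_i<k<n_{i+1}$. Apply Lemma \ref{compare}(a) to the measure $\mu_{i+1}\le\mu$, with $R=\Phi_{k+1}(\mu)$. This gives
\[
|\alpha_k(\mu)-\alpha_k(\mu_{i+1})|^2\le\min\{4,\,e^{S_{k+1}}-1\}\le4S_{k+1}.
\]
The remaining indices $k=n_i$ have density zero by (\ref{concl}). So (\ref{ces}) follows from (\ref{block}), (\ref{sumS}) and the Cauchy--Schwarz inequality.

Finally, suppose $\sup|\beta_n|<1$. By (\ref{norm}), (\ref{mass}) and $\mu\ge\mu_i$, we have $\sum_{k<n_i}\Lambda(\alpha_k(\mu))\le x_i+\log2$. With (\ref{concl}) and $n_{i+1}/n_i\to1$, this gives
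\[
\sum_{k<N}\bigl(\Lambda(\alpha_k(\mu))-\Lambda(\beta_k)\bigr)\le o(N).
\]
The negative part of the $k$-th term is at most $|\alpha_k(\mu)-\beta_k|$ times a constant depending on $\sup|\beta_n|$. So the negative parts sum to $o(N)$, and (\ref{logces}) follows. Normalizing $\mu$ finishes the proof. \qed

\section{Proof of Theorem \ref{class}}\label{secclass}

Theorem \ref{main} gives (1)$\Rightarrow$(2). Taking $\beta$ generic gives (2)$\Rightarrow$(3). For (3)$\Rightarrow$(1), we show that if $\mu$ has generic coefficients, then its restriction to $\{\gamma>0\}$ is polar. This suffices, since $\{\gamma=0\}$ has capacity zero.

First, there is a function $H$, depending only on $\PP$, such that for every generic sequence $\alpha$
\begin{equation}\label{H}
\frac1n\log|\Phi_n(\zeta;\pm\alpha)|\to H(\zeta)\qquad(|\zeta|>1).
\end{equation}
To see this, let $z=1/\bar\zeta$, so that $|\Phi_n(\zeta)|=|\zeta|^n|\Phi_n^*(z)|$. Put $f_k=\Phi_k/\Phi_k^*$. By (\ref{rec}),
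\begin{equation}\label{schur}
\frac{\Phi_{k+1}^*}{\Phi_k^*}=1-\alpha_kzf_k,\qquad f_{k+1}=\frac{zf_k-\ol{\alpha_k}}{1-\alpha_kzf_k},\qquad f_0=1 .
\end{equation}
Changing $\alpha$ to $-\alpha$ has the same effect on the first ratio as changing $f_0$ to $-1$.

Restart the recursion from the value $0$ at index $k-j$. This changes $f_k$ by an analytic function that is bounded by $2$ and divisible by $z^j$, hence by at most $2|z|^j$. So for fixed $z$, the quantity $\log|1-\alpha_kzf_k|$ is uniformly approximated by continuous functions of $(\alpha_{k-j},\dots,\alpha_k)\in\ol\D^{\,j+1}$ that do not depend on $f_0$. Genericity now gives (\ref{H}). The convergence is bounded on each circle $|\zeta|=r>1$.

Put $L=\frac12\EE\Lambda(\beta_0)$, and fix $z\in\T$ and $r>1$. For $|w|\le1$ we have $|z-w|\le|rz-w|$, so $|\Phi_n(z)|\le|\Phi_n(rz)|$. Applying $T_n(z)$ to the vectors $(1,\pm1)$ shows that
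\[
|\vp_n(z;\beta)|\le\|T_n(z)\|\le|\vp_n(z;\beta)|+|\vp_n(z;-\beta)| .
\]
By the Furstenberg--Kesten theorem, there is a generic sample $\beta$ with $n^{-1}\log\|T_n(z)\|\to\gamma(z)$. Therefore
\begin{equation}\label{gam}
\gamma(z)\le L+H(rz)\qquad(z\in\T,\ r>1).
\end{equation}

Now let $\mu$ have generic coefficients. The sum $\sum(n+1)^{-2}|\vp_n|^2$ is $\mu$-integrable. So the restriction of $\mu$ to $\{\gamma>0\}$ is carried by countably many compact sets $F\subset\{\gamma>0\}$, on each of which $|\vp_n|=O(n)$ uniformly. Suppose that such an $F$ has positive capacity. Then it carries a probability measure $\kappa$ whose potential $U(w)=\int\log|z-w|\,d\kappa(z)$ is continuous in the plane \cite[Chapter I]{saff}. Let $w_1,\dots,w_n$ be the zeros of $\Phi_n$. The difference
\[
\frac1n\int\log\frac{|\Phi_n(rz)|}{|\Phi_n(z)|}\,d\kappa(z)=\log r+\frac1n\sum_{p=1}^n\bigl(U(w_p/r)-U(w_p)\bigr)
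\]
tends to $0$ as $r\downarrow1$, uniformly in $n$.

Genericity, applied to the continuous function $\min\{\Lambda,\Lambda(a)\}$, gives $\liminf(-n^{-1}\log\|\Phi_n\|)\ge L$. Combining these facts with (\ref{H}) and (\ref{gam}), we get
\[
\liminf_{n\to\infty}\frac1n\int\log|\vp_n|\,d\kappa\ge\int\gamma\,d\kappa>0 .
\]
This contradicts $|\vp_n|=O(n)$ on $F$, and proves (3)$\Rightarrow$(1).

It remains to treat independent rotation invariant coefficients. In (\ref{schur}), $\beta_k$ is independent of $f_k$, so $\EE\log|1-\beta_kzf_k|=0$ for $|z|\le1$. Hence $\gamma\ge L>0$ on $\T$, and $H(\zeta)=\log|\zeta|$.

If $\mu$ has generic coefficients, it follows that the locally bounded harmonic functions $n^{-1}\log|\Phi_n^*|$ tend to $0$ in $\D$. So do their Taylor coefficients; that is, $n^{-1}\sum_pw_p^k\to0$ for each $k\ge1$. By \cite{simoncd}, this average differs from $n^{-1}\int z^kK_{n-1}\,d\mu$ by $O(k/n)$. Thus $n^{-1}K_{n-1}\,d\mu\to dm$ weakly, and $\mu$ has support $\T$. \qed

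\section{Proof of Theorem \ref{line}}

By an affine change of variable we may take $I=[-2,2]$.

\subsection{Proof of (1)}

We repeat the construction of Section \ref{secmain} with $I$ in place of $\T$ and $\ol\D$. Now $\Phi_n$ and $\vp_n=p_n$ are the monic and orthonormal polynomials on the line, and
\[
\Lambda_n=-2\log a_n\ge-2\log2,\qquad dm=\frac{dx}{\pi\sqrt{4-x^2}} .
\]
Then (\ref{norm}), (\ref{chris}) and Lemma \ref{compare}(b) hold. So does (\ref{jensen}), because $\int\log|x-y|\,dm(x)=0$ for $y\in I$. A monic polynomial of degree $r$ with zeros in $I$ is bounded by $4^r$ on $I$. This changes only harmless exponential factors in Section \ref{base} and Lemma \ref{count}. In a waiting step we take $c_i=\Lambda_n^+$, and (\ref{wait}) is unchanged. Three arguments used the circle, and we replace them as follows.\smallskip

\emph{The estimate (\ref{Ymom}).} Let $J_n$ be the truncation of the Jacobi matrix of $\mu$ to the indices $0,\dots,n$. The recurrence gives, for $k\le n$,
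\[
\frac{p_k(x)\|\Phi_n\|}{\Phi_{n+1}(x)}=\langle e_k,(x-J_n)^{-1}e_n\rangle .
\]
This is the Cauchy transform of a signed measure of total variation at most $1$. By the weak type inequality, its modulus exceeds $y$ on a set of length at most $C/y$. Such a set has $m$-measure at most $Cy^{-1/2}$. So the integral of its modulus to the power $1/4$ is at most $C$. By (\ref{Y}) and subadditivity, $\int Y^{1/8}dm\le C(j+1)^{1/4}j$.\smallskip

\emph{The measure $\lambda$.} Take the submatrix of $J$ with indices $n+1,\dots,n+\ell$. Replace each off-diagonal entry $A_k$ by $\max\{A_k,1/\ell\}$, and multiply the matrix by $1-2/\ell$. Its spectral measure at the first basis vector has $\ell$ atoms, all in $[-2+2/\ell,2-2/\ell]$.

Since $dx\le2\pi\,dm$, a translation by some $\theta\in[0,\ell^{-2}]$ puts all the atoms in $G$. Note that $G$ contains no zero of $P$. Spread the atoms over small intervals as before. The parameters of $\lambda$ are then within $C/\ell$ of those of the submatrix. Its kernel $K_{\ell-1}$ is at most $(C\ell)^{2\ell}$ on $I$, which is still small enough for (\ref{dec}).

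Estimate (\ref{lamnorm}) holds with $C$ in place of $1$ and with summand $\min\{-2\log A_k,2\log\ell\}$. Hence (\ref{insx}) holds with this summand. The proofs of (\ref{past}), (\ref{dec}), (\ref{newnorm}), (\ref{inspsi}), (\ref{rare}) and (\ref{sumS}) are unchanged. So $i=o(n_i)$. If $\inf A_k>0$, we also have $x_i\le-2\sum_{k<n_i}\log A_k+o(n_i)$.\smallskip

\emph{Reading off the coefficients.} We have
\[
a_k=\|\Phi_{k+1}\|/\|\Phi_k\|,\qquad b_k=\int xp_k^2\,d\mu .
\]
Lemma \ref{compare}(a) is replaced by the following observation. If $R$ is real and monic of degree $k$, with $\|R\|^2\le(1+\delta)\|\Phi_k\|^2$, then $\|R-\Phi_k\|^2\le\delta\|\Phi_k\|^2$. Hence the probability measures $R^2d\mu/\|R\|^2$ and $p_k^2d\mu$ differ by at most $C\sqrt\delta$ in total variation.

Apply this to $\mu'$ and $R_k$, using (\ref{newnorm}). Since $\|R_k\|_\mu\le\ve\|R_k\|_\sigma$, the measure $R_k^2d\mu'/\|R_k\|_{\mu'}^2$ is within $C\ve^2$ of
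\[
R_k^2\,d\sigma/\|R_k\|_\sigma^2=p_k(\lambda)^2\,d\lambda .
\]
So $|b'_{n+1+k}-b_k(\lambda)|\le C\sqrt\ve$. Also $|a'_{n+1+k}-a_k(\lambda)|\le C\ve$ for $k\le\ell-2$, directly from (\ref{newnorm}). This gives (\ref{block}) for both parameters, with $C/\ell_i$ on the right.

For the passage to the limit, let $n_i<k<n_{i+1}$. Then
\[
\bigl|\log\bigl(a_k(\mu)/a_k(\mu_{i+1})\bigr)\bigr|\le S_k+S_{k+1}.
\]
The polynomial $R=\Phi_k(\mu)$ satisfies
\[
\|\Phi_k(\mu_{i+1})\|^2\le\|R\|_{\mu_{i+1}}^2\le\|R\|_\mu^2=e^{S_k}\|\Phi_k(\mu_{i+1})\|^2 .
\]
So $R^2d\mu_{i+1}/\|R\|_{\mu_{i+1}}^2$ is within $C\sqrt{S_k}$ of both $p_k(\mu)^2d\mu$ and $p_k(\mu_{i+1})^2d\mu_{i+1}$. Therefore $|b_k(\mu)-b_k(\mu_{i+1})|\le C\sqrt{S_k}$. All the parameters are bounded, so (\ref{sumS}) gives (\ref{cesline}). The logarithmic statement follows as at the end of Section \ref{limit}.

\subsection{Proof of (2)}

The zeros of $\Phi_n$ are the eigenvalues of $J_{n-1}$. Up to $O(1/n)$, each moment of their normalized counting measure is an average of a polynomial in finitely many consecutive parameters. By genericity, the counting measures converge to the density of states $\rho$. An interval free of the support of $\mu$ contains at most one zero, so the support of $\mu$ contains that of $\rho$.

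The Thouless formula \cite[Section 7]{simoncap} states that
\[
\gamma(x)=\int\log|x-y|\,d\rho(y)-\EE\log A_0 .
\]
Genericity also gives $\limsup n^{-1}\log\|\Phi_n\|\le\EE\log A_0$. Let $F$ and $\kappa$ be as in Section \ref{secclass}. Since $U$ is continuous, $n^{-1}\int\log|\Phi_n|\,d\kappa\to\int U\,d\rho$. Therefore
\[
\liminf_{n\to\infty}\frac1n\int\log|p_n|\,d\kappa\ge\int\gamma\,d\kappa>0,
\]
which contradicts $|p_n|=O(n)$ on $F$. Hence $\mu$ is polar. \qed

\end{document}
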